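# The Bandwidth Barrier Revisited: A Short Proof of Universal Bias in Entropy Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $k$-LNN entropy estimator of Gao, Oh and Viswanath fits a local Gaussian at each sample, with a $k$-nearest neighbor distance as bandwidth. Their main theorem states that its asymptotic bias does not depend on the density and that its variance is $O((\log n)^2/n)$. Their proof assumes an exchange of limits and treats an unbounded function as bounded. We give a short proof under the same exchange of limits. One explicit likelihood ratio replaces the asymptotic theory of order statistics, and a monotonicity property makes boundedness unnecessary. We also show that the theorem is false if the exchange of limits is dropped, and we determine the values of $k$ for which the exchange can hold.

## 1 Introduction

Many methods of data analysis need an estimate of the entropy $H(X)=-\mathbb E\log f(X)$ from i.i.d. samples of an unknown density $f$ on $\mathbb R^d$. The classical estimator of Kozachenko and Leonenko [9] uses only nearest neighbor (NN) distances. Gao, Oh and Viswanath [4] also use the directions of the neighbors, through the local likelihood method of [8, 11]. Their main result, [4, Theorem 1], says that the bias of this estimator tends to a constant $B_{k,d}$ that is the same for all smooth densities.

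The proof in [4, Sections 9–10] separates the directions of the neighbors from their distances. It treats the distances by a second order expansion and a total variation bound of Reiss [14]. It then controls the far neighbors by a computation with Erlang and negative binomial laws. We know of no other proof, and the sequel [5] reuses the same lemma on order statistics.

That proof makes two assumptions that are absent from the statement. The first is an exchange of limit and expectation, which is declared as an ansatz for the mean and used again for the second moment. The second is that a certain function $h$ of the neighbors is bounded. In fact $h$ is unbounded, since it contains an inverse covariance matrix.

**Main Results**:

1. **A short proof.** We divide the density of the nearest neighbors by its Poisson counterpart. The quotient tends to one uniformly on the typical event, and the bias follows by dominated convergence. If $h$ is taken to be bounded, as in [4], the whole proof consists of Section 7 and the part of Section 8 before 8.1.

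2. **No boundedness assumption.** We prove the theorem for the actual function $h$, under the same exchange of limits. We need $f$ to be differentiable only almost everywhere.

3. **Necessity of the ansatz.** Without the exchange of limits, both conclusions fail for some smooth densities. The exchange for the $p$-th moment, $p\in\{1,2\}$, holds for some density exactly when $k\ge d+2p$.

Sections 2–4 state the results, Section 5 discusses related work, and the remaining sections contain the proofs. The letters $K$ and $c$ denote positive constants that may change from line to line, and $c_d$ is the volume of the unit ball.

## 2 Local likelihood density estimation (LLDE)

Fix $k\ge3$. For points $z=(z_1,z_2,\dots)$ of $\mathbb R^d$ listed by increasing norm, put $u_j=z_j/\|z_k\|$ and $w_j=e^{-\|u_j\|^2/2}$. For $k\le m\le\infty$ define

$$S_0=\sum_{j\le m}w_j,\qquad \mu=\frac1{S_0}\sum_{j\le m}w_ju_j,\qquad \Sigma=\frac1{S_0}\sum_{j\le m}w_j(u_j-\mu)(u_j-\mu)^T,\qquad Q=\mu^T\Sigma^{-1}\mu,$$

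$$h_m(z)=d\log\|z_k\|+\frac d2\log2\pi-\log S_0+\frac12\log\det\Sigma+\frac12Q. \tag{1}$$

If $z_j$ is the displacement from $x$ to its $j$-th nearest neighbor, the degree-2 LLDE of [4] is $\hat f_n(x)=e^{-h_m(z)}/n$. We take this formula as the definition. Note that $h_m(tz)=h_m(z)+d\log t$ for $t>0$.

The singular terms of $h_m$ are controlled by a fixed number $\ell$ of neighbors. A superscript $(\ell)$ means that only $z_1,\dots,z_\ell$ are used.

**Proposition 2.1.** *Let $k\le\ell\le m<\infty$, and suppose that no affine hyperplane contains $z_1,\dots,z_\ell$. Then, with $K$ depending only on $d$,*

$$|h_m(z)|\le d\,\big|\log\|z_k\|\big|+K\,T\,W,$$

*where*

$$T=\sum_{j\le m}e^{-\|u_j\|^2/4}\le m,\qquad W=1+|\log\det\Sigma^{(\ell)}|+Q^{(\ell)}.$$

## 3 $k$-LNN Entropy Estimator

Let $X,X_1,\dots,X_n$ be i.i.d. with density $f$, and let $m=\lceil\log n\rceil$. Write $Z_i=(Z_{1,i},Z_{2,i},\dots)$ for the displacements from $X_i$ to the other samples, nearest first, and put $\rho_{j,i}=\|Z_{j,i}\|$. The estimator of [4] is

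$$\hat H^{(n)}_{k\rm LNN}=\frac1n\sum_{i=1}^nH_i-B_{k,d},\qquad H_i=h_m\big((nf(X_i))^{1/d}Z_i\big)-\log f(X_i). \tag{2}$$

By scaling, $f$ cancels and $H_i=h_m(n^{1/d}Z_i)=-\log\hat f_n(X_i)$.

To define the constant, let $\Gamma_j$ be the partial sums of i.i.d. standard exponential variables. Let $\xi_j$ be i.i.d. uniform unit vectors, independent of the $\Gamma_j$. Set

$$\Pi_j=\xi_j(\Gamma_j/c_d)^{1/d},\qquad B_{k,d}=\mathbb E\,h_\infty(\Pi). \tag{3}$$

Thus $\Pi$ is a Poisson process of unit intensity, listed by increasing norm. This is the constant of [4], with the exponents $1/d$ as in Section 10 of that paper.

The exchange of limits is the following statement, for $p=1$ or $p=2$.

**Ansatz($p$).** *$H_1^p$ is integrable for all large $n$, and*

$$\lim_{n\to\infty}\mathbb E[H_1^p]=\mathbb E\Big[\lim_{n\to\infty}\mathbb E[H_1^p\mid X_1]\Big].$$

Ansatz(1) is Ansatz 1 of [4], with the existence of the expectations made explicit. Ansatz(2) is the step by which $\mathbb E[H_1^2]$ is evaluated in [4, Section 10].

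**Theorem 1.** *Let $k\ge3$. Let $f$ have finite entropy and be differentiable almost everywhere, for instance twice continuously differentiable.*

*(a) Under Ansatz(1), $B_{k,d}$ is finite and $\lim_{n\to\infty}\mathbb E[\hat H^{(n)}_{k\rm LNN}]=H(X)$.*

*(b) If $\mathbb E[(\log f(X))^2]<\infty$, then under Ansatz(2), $\operatorname{Var}[\hat H^{(n)}_{k\rm LNN}]=O((\log n)^2/n)$.*

*(c) If $h$ is clipped to a bounded interval in (2) and (3), then (a) and (b) hold with no ansatz.*

Parts (a) and (b) are the theorem of [4]. Part (c) covers the reading in which $h$ really is bounded. Clipping makes (2) depend on $f$, so only the unclipped version can be computed from data.

**The key lemma.** Call $x$ *regular* if $f(x)>0$ and $f$ is differentiable at $x$. Almost surely $X_1$ is regular. Put $F_x(r)=\mathbb P(\|X-x\|\le r)$, and for a constant $A>1$ define the typical event

$$G_i=\{nF_{X_i}(\rho_{m,i})\le Am\}.$$

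**Lemma 3.1.** *For each regular $x$ there are random variables $L_n\ge0$, with $L_n\le2$ for large $n$ and $L_n\to1$ almost surely, such that*

$$\mathbb E\big[\phi\big((nf(x))^{1/d}Z_1\big);\,G_1\,\big|\,X_1=x\big]=\mathbb E[\phi(\Pi)L_n]$$

*for every measurable function $\phi\ge0$ of the first $m$ points.*

Taking indicators for $\phi$ recovers the total variation lemma of [4] for this $m$. Because $L_n$ is bounded, Lemma 3.1 also transfers expectations of unbounded functions.

## 4 Necessity of the ansatz

The next theorem concerns the unclipped estimator. It shows that the statement printed in [4] cannot hold unconditionally, and that the ansatz is not vacuous.

**Theorem 2.** *Let $p\in\{1,2\}$ and $k\ge3$. Let $f$ be differentiable almost everywhere, with $\mathbb E|\log f(X)|^p<\infty$.*

*(a) If $k<d+2p$, then $\mathbb E|h_\infty(\Pi)|^p=\infty$, and $\mathbb E|H_1|^p=\infty$ for all large $n$.*

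*(b) If $k\ge d+2p$, and $f$ lies between two positive constants on a convex body and vanishes elsewhere, then Ansatz($p$) holds.*

*(c) Let $k\ge d+2$. If $k<d+2p$ or $\mathbb E\|X\|^{2p}=\infty$, then $\mathbb E|\hat H^{(n)}_{k\rm LNN}|^p=\infty$ for all large $n$.*

By (a), (b) and Theorem 1, the constant $B_{k,d}$ is finite exactly when $k\ge d+2$. On the real line, (c) gives an infinite mean for the Cauchy density with any $k\ge3$. It gives an infinite variance for the Gaussian density with $k\in\{3,4\}$.

## 5 Discussion

### 5.1 Order statistics and Poisson limits

Poisson limits are a standard tool for NN statistics. Penrose and Yukich [13] prove general limit theorems for scores that depend on a fixed number of neighbors and satisfy moment conditions. Gorle and Weissman [6] combine a Poisson limit with uniform integrability to study the KSG mutual information estimator. Here the number of neighbors grows with $n$, and the moments may be infinite.

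Comparing explicit joint densities is classical for one-dimensional order statistics [14]. The saving over [4] comes from making the comparison directly in $\mathbb R^d$. Directions then need no separate argument. Also, all sample sizes are represented on one process $\Pi$, so almost sure convergence replaces the estimate for far neighbors.

Our variance argument is the one of [1, Section 7.3] and [4], based on Stone's cones [15] and adapted to unbounded terms. The second formula in (4) below is the variational form of the degree-one Christoffel function; see [10]. The maximal simplex in Section 8.2 and the net in Section 9 are standard devices of convex geometry.

### 5.2 Exchange of limits

Pál, Póczos and Szepesvári [12] pointed out that several analyses of NN estimators exchange limits without justification. For the Kozachenko–Leonenko estimator and finite entropy, Devroye and Györfi [3] proved that $L_1$ consistency is equivalent to $\mathbb E\log(1+\|X\|)<\infty$. We borrow their idea of placing all samples but one in a fixed ball. We do not obtain such a characterization for $k$-LNN, and we do not verify the ansatz for any density of unbounded support.

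## 6 Proof of Proposition 2.1

We use two least squares formulas:

$$S_0\,a^T\Sigma a=\min_{b\in\mathbb R}\sum_{j\le m}w_j(b-\langle a,u_j\rangle)^2,\qquad \frac{S_0}{1+Q}=\min_{a\in\mathbb R^d}\sum_{j\le m}w_j(1-\langle a,u_j\rangle)^2. \tag{4}$$

The second holds because $(1-\langle a,\mu\rangle)^2+a^T\Sigma a$ has minimum $1/(1+Q)$, attained at $a=\Sigma^{-1}\mu/(1+Q)$.

Both right-hand sides in (4) increase with $m$. Moreover $1\le ke^{-1/2}\le S_0^{(\ell)}\le S_0\le T$. Hence

$$\Sigma\succeq\Sigma^{(\ell)}/T,\qquad 1+Q\le T(1+Q^{(\ell)}),\qquad \|\mu\|^2+\operatorname{tr}\Sigma\le\sum_{j\le m}w_j\|u_j\|^2\le2T. \tag{5}$$

In particular, $\log\det\Sigma^{(\ell)}-d\log T\le\log\det\Sigma\le d\log(2T)$. Substituting these bounds in (1) proves the claim. ∎

## 7 Proof of Lemma 3.1

Write $F=F_x$, $s=(nf(x))^{1/d}$ and $r=\|z_m\|$. On the set $\|z_1\|<\dots<\|z_m\|$, the density of $(Z_{1,1},\dots,Z_{m,1})$ given $X_1=x$ is

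$$(1-F(r))^{n-1-m}\prod_{j=1}^m(n-j)f(x+z_j). \tag{6}$$

Indeed, we choose the $m$ neighbors in order, and all other samples must lie outside the ball of radius $r$. On the same set, $(\Pi_1,\dots,\Pi_m)/s$ has density $(nf(x))^me^{-nf(x)c_dr^d}$. The quotient of the two densities is

$$\prod_{j=1}^m\Big(1-\frac jn\Big)\;\cdot\;\prod_{j=1}^m\frac{f(x+z_j)}{f(x)}\;\cdot\;\Big[(1-F(r))^{n-1-m}e^{nF(r)}\Big]\;\cdot\;e^{n(f(x)c_dr^d-F(r))}.$$

Since $x$ is regular, $f(x+z)=f(x)(1+O(\|z\|))$ and $F(r)=f(x)c_dr^d(1+O(r))$ near zero. Put $\delta=(m/n)^{1/d}$. On the set $\{nF(r)\le Am\}$ we then have $r=O(\delta)$, and the logarithms of the four factors are

$$O(m^2/n),\qquad O(m\delta),\qquad O(m^2/n),\qquad O(m\delta).$$

So the quotient tends to one uniformly on this set.

Let $L_n$ be the quotient times the indicator of the set, evaluated at $(\Pi_1,\dots,\Pi_m)/s$. The stated identity holds by construction. By the strong law, $nF(\|\Pi_m\|/s)\sim\Gamma_m\sim m$ almost surely. As $A>1$, the indicator is eventually one. ∎

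## 8 Proof of Theorem 1

Take $p=1$ for the mean and $p=2$ for the variance. We need two integrability properties, for some $\ell$ and some $A>1$:

$$\mathbb E\sup_{m\ge\ell}|h_m(\Pi)|^p<\infty,\qquad\qquad \mathbb E\big[|H_1|^p;G_1^c\big]=O(n^{-2}). \tag{7}$$

Given $X_1$, the variables $F_{X_1}(\|X_j-X_1\|)$, $j\ge2$, are i.i.d. uniform on $[0,1]$. The event $G_1^c$ says that fewer than $m$ of them are at most $Am/n$. For $N\ge n/2$ and $A\ge4$, Markov's inequality applied to $2^{-\mathrm{Bin}}$ gives

$$\mathbb P\big(\mathrm{Bin}(N,Am/n)<m\big)\le2^m\Big(1-\frac{Am}{2n}\Big)^N\le n^{1-A/4}. \tag{8}$$

For clipped $h$ we have $|H_1|\le K+|\log f(X_1)|$, so (7) holds with $A=12$. For unclipped $h$ we prove the following in Section 8.1.

**Lemma 8.1.** *If $\log f(X)\in L^p$, and $H_1\in L^p$ for all large $n$, then (7) holds.*

**The mean.** Almost surely $\|\Pi_j\|$ grows like $j^{1/d}$, so the sums defining $h_\infty(\Pi)$ converge absolutely. The limiting $\Sigma$ is positive definite, because $\Pi_1,\dots,\Pi_{d+1}$ are affinely independent. Hence $h_m(\Pi)\to h_\infty(\Pi)$ almost surely.

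The second bound in (7) is summable in $n$, so $\mathbb E[|H_1|^p;G_1^c\mid X_1]\to0$ almost surely. Lemma 3.1 and dominated convergence now give, for almost every regular $x$,

$$\mathbb E[H_1^p\mid X_1=x]=\mathbb E\big[(h_m(\Pi)-\log f(x))^pL_n\big]+o(1)\;\longrightarrow\;\mathbb E\big[(h_\infty(\Pi)-\log f(x))^p\big]. \tag{9}$$

Integrate over $x$, using the ansatz, or dominated convergence if $h$ is clipped. For $p=1$ we get $\mathbb EH_1\to B_{k,d}+H(X)$, which is the claim about the mean. For $p=2$ we get $\mathbb EH_1^2=O(1)$.

**The variance.** Put $Y_i=H_i\mathbb I(G_i)$ and $\Phi=\sum_iY_i$. By (7),

$$\operatorname{Var}[\hat H^{(n)}_{k\rm LNN}]\le\frac2{n^2}\operatorname{Var}\Phi+O(n^{-2}).$$

Replace $X_n$ by an independent copy $X_n'$, and mark the resulting quantities with primes. For a symmetric square integrable function of $n$ i.i.d. variables, the Efron–Stein inequality [2, Theorem 3.1] states that $\operatorname{Var}\Phi\le\frac n2\mathbb E(\Phi-\Phi')^2$.

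Let $D$ consist of $n$ and of those $i<n$ for which $X_n$ or $X_n'$ is among the $m$ nearest neighbors of $X_i$ in its respective sample. Then $Y_i=Y_i'$ for $i\notin D$.

Cover $\mathbb R^d$ by $\gamma=\gamma(d)$ cones of angular diameter less than $\pi/3$. Vectors $a,b$ in one cone with $0<\|a\|\le\|b\|$ satisfy $\|a-b\|<\|b\|$. Place the apex at $X_n$ or at $X_n'$. In each cone, only the $m$ samples closest to the apex can have the apex among their $m$ nearest neighbors. Thus $|D|\le2\gamma m+1$. By Cauchy–Schwarz and the symmetry between $X_n$ and $X_n'$,

$$\mathbb E(\Phi-\Phi')^2\le4(2\gamma m+1)\sum_{i=1}^n\mathbb E[Y_i^2;\,i\in D].$$

If $i<n$ belongs to $D$, then $X_n$ or $X_n'$ lies in the closed ball of radius $\rho_{m,i}$ about $X_i$. By exchangeability, the first event contributes $\frac m{n-1}\mathbb EY_1^2$. The second contributes at most $\frac{Am}n\mathbb EY_1^2$, since the ball has probability at most $Am/n$ on $G_i$. Therefore

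$$\operatorname{Var}\Phi\le2n(2\gamma m+1)(1+m+Am)\,\mathbb EH_1^2=O(nm^2).\qquad∎$$

### 8.1 Proof of Lemma 8.1

The idea is that one sample size controls all larger ones. We first record that the terms of (1) cannot cancel one another.

**Lemma 8.2.** *Fix $n$ with $m\ge k\ge d+2$, and let $\log f(X)\in L^p$. Then the negative part $H_1^-$ is in $L^p$. If $H_1\in L^p$, then $\|X\|^2$ is in $L^p$, and so are $\log\rho_{k,1}$, $\log\det\Sigma$ and $Q$, computed from $Z_1$.*

Theorem 2(a), whose proof uses only (4), shows that our hypothesis forces $k\ge d+2$. Fix a large $n_0$ and put $\ell=\lceil\log n_0\rceil$. Let $W$ be as in Proposition 2.1, and let $V=|\log\|z_k\||+W$. These are functions of $z_1,\dots,z_\ell$. By Lemma 8.2, $V(Z_1)\in L^p$ at sample size $n_0$.

**The second bound in (7).** Proposition 2.1 gives $|H_1|\le KmV(Z_1)$. For $J\subset\{2,\dots,n\}$ of size $n_0-1$, let $V_J$ be the value of $V$ at $X_1$ in the subsample $\{1\}\cup J$. Then $V(Z_1)=V_J$ when $J$ indexes the closest samples.

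On $G_1^c$, fewer than $m$ indices $j\notin J\cup\{1\}$ satisfy $nF_{X_1}(\|X_j-X_1\|)\le Am$. Given $X_1$, this last event is independent of $V_J$. Summing over $J$ and using (8),

$$\mathbb E[|H_1|^p;G_1^c]\le Km^p\,n^{n_0}\,n^{1-A/4}.$$

It suffices to take $A=4n_0+16$.

**The first bound in (7).** Choose a regular $x$ with $\mathbb E[W(Z_1)^p\mid X_1=x]<\infty$ at sample size $n_0$. For small $r$, the density (6) with $n=n_0$ is bounded below on $\{\|z_\ell\|<r\}$. The density of $(\Pi_1,\dots,\Pi_\ell)$ is at most one. Hence $\mathbb E[W(\Pi)^p;\|\Pi_\ell\|<r]<\infty$.

By scale invariance, $W(\Pi)$ depends only on the $\xi_j$ and the ratios $\Gamma_j/\Gamma_\ell$ with $j\le\ell$. These are independent of $\Gamma_\ell$, so $W(\Pi)\in L^p$.

Given $\Pi_1,\dots,\Pi_\ell$, the later $\Gamma_j$ form a rate one Poisson process on $(\Gamma_\ell,\infty)$. By Campbell's formulas [7], a sum of $g$ over this process has mean $\int g$ and variance $\int g^2$. For $g(t)=e^{-c(t/\Gamma_\ell)^{2/d}}$, both are at most $K\Gamma_\ell$. So for every $c>0$,

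$$\mathbb E\Big[\Big(\ell+\sum_{j>\ell}e^{-c(\Gamma_j/\Gamma_\ell)^{2/d}}\Big)^2\,\Big|\,\Pi_1,\dots,\Pi_\ell\Big]\le K(1+\Gamma_\ell)^2. \tag{10}$$

With $c=1/4$, the quantity being squared bounds $T$ for every $m$. Thus

$$\mathbb E\sup_{m\ge\ell}(TW)^p\le K\,\mathbb E(1+\Gamma_\ell)^2\;\mathbb EW(\Pi)^p<\infty.$$

Since $\log\Gamma_k\in L^2$, Proposition 2.1 finishes the proof. ∎

### 8.2 Proof of Lemma 8.2

Constants here may depend on $n$. Let $\rho=\rho_{k,1}$, and let $C=\rho^2\Sigma$ be the weighted covariance of the neighbors of $X_1$. Then

$$2H_1=\log\det C+Q+O(1). \tag{11}$$

Each of the first $k$ neighbors has normalized weight at least $1/(2m)$. Its deviation $y$ from the weighted mean therefore satisfies $y^TC^{-1}y\le2m$. So some $d+2$ samples lie in an ellipsoid of volume $v=K\sqrt{\det C}$.

Among these samples choose $d+1$ that span a simplex of largest volume. By Cramer's rule, the last sample has barycentric coordinates in $[-1,1]$. It thus lies in a parallelepiped of volume at most $Kv$ that is determined by the other $d+1$. A set of volume $v'$ has probability at most $e^sv'+\mathbb P(f(X)>e^s)$. A union bound over the indices gives

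$$\mathbb P(\det C\le e^{-4s})\le K\big(e^{-s}+\mathbb P(\log f(X)>s)\big),\qquad s>0.$$

Hence $(\log\det C)^-\in L^p$. Since $Q\ge0$, also $H_1^-\in L^p$.

Now let $H_1\in L^p$. By (11), both $Q$ and $\log\det C$ are in $L^p$. Choose $R$ with $\mathbb P(\|X\|\le R)>0$. When $X_2,\dots,X_n$ all have norm at most $R$, we have $\operatorname{tr}C\le R^2$, and so $Q\ge(\|X_1\|-R)_+^2/R^2$. Hence $\|X\|^2\in L^p$, and consequently $(\log\rho)^+\in L^p$.

Finally, $\log\det C=2d\log\rho+\log\det\Sigma$, and the last term is bounded above by (5). Both terms have positive parts in $L^p$ and their sum is in $L^p$, so both are in $L^p$. ∎

## 9 Proof of Theorem 2

**Part (a).** We force the first $k$ points close to a hyperplane that misses the origin. The argument applies both to $\Pi$ and to $Z_1$ given $X_1=x$, where $x$ is regular and $n$ is fixed with $m\ge k+d+1$.

Fix $r>0$ such that $f\ge f(x)/2$ within distance $2r$ of $x$ and $F_x(2r)<1$. Let $t$ be small, $\varepsilon=e^{-1/t}$ and $q=\min(k,d)$. Let $e_1,\dots,e_d$ be the standard basis. Consider the event that the points are placed as follows.

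* For each $j\le q$, one point $y_j$ lies within $t/(4d)$ of $te_j/2$. The least norm solution $a$ of the equations $\langle a,y_j\rangle=1$, $j\le q$, then has $\|a\|\le K/t$.
* Another $k-q$ points lie in $\{y:\|y\|\le t,\ |1-\langle a,y\rangle|\le\varepsilon\}$. The part of this set within $t/4$ of $y_1$ has volume at least $c\varepsilon t^d$.
* Another $d+1$ points lie in fixed small neighborhoods of the vertices of a fixed nondegenerate simplex, all with norms in $(r,2r)$.
* The remaining points have norm greater than $2r$ and satisfy $\sum e^{-\|y\|^2}\le K$.

For large $K$, this event has probability at least $c\,t^{dk}\varepsilon^{k-q}$. On it, the $k$-th point has norm in $[t/4,t]$.

Apply the second formula of (4), absorbing the scale into $a$. A point $y$ beyond the first $k$ contributes at most

$$e^{-\|y\|^2/(2t^2)}(1+K\|y\|/t)^2\le Ke^{-r^2/(8t^2)}e^{-\|y\|^2}.$$

These contributions add up to $o(\varepsilon^2)$. So $S_0/(1+Q)\le(k+1)\varepsilon^2$, which gives $Q\ge c\varepsilon^{-2}$.

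We also have $S_0\le k+1$, and the simplex points have weights at least $e^{-K/t^2}$. The first formula of (4) then gives $\log\det\Sigma\ge-K/t^2$. Hence $h\ge c\varepsilon^{-2}$ on the event. The $p$-th absolute moment of $h$ is therefore at least $c\,t^{dk}\varepsilon^{k-q-2p}$. This tends to infinity as $t\to0$, because $k-q<2p$.

**Part (b).** It suffices to bound $\mathbb E[|H_1|^p\mid X_1=x]$ uniformly over large $n$ and over $x$ in the body. Then Lemma 8.1 gives (7), hence (9), and bounded convergence gives the ansatz.

Condition on $X_1=x$, and write $\rho_j=\rho_{j,1}$ and $R=\rho_{k+2}$. Proposition 2.1 with $\ell=k+1$ gives

$$|H_1|\le|\log(n\rho_k^d)|+KT'W,\qquad T'=k+2+\sum_{k+2<j\le m}e^{-\rho_j^2/(4R^2)}.$$

By convexity, $cr^d\le F_x(r)\le Kr^d$ for $r$ up to the diameter of the body, uniformly in $x$. The variables $F_x(\rho_j)$ are uniform order statistics, jointly distributed as $\Gamma_j/\Gamma_n$. So $\log(n\rho_k^d)$ is bounded in $L^2$. So is $T'$, by (10) with $k+2$ in place of $\ell$.

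Given $R$, the first $k+1$ points, taken in random order, are i.i.d. with density at most $KR^{-d}$ and are independent of $T'$. By (5), $W\le K/\lambda$, where $\lambda$ is the least eigenvalue of $\Sigma^{(k+1)}$. It remains to bound $\mathbb E[\lambda^{-p}\mid R]$.

Let $\theta,\delta\le1$. The conditional probability that $j$ of these points have norm at most $\theta R$ and lie within $\delta\theta R$ of a common hyperplane is at most

$$K\delta^{-d}(\theta^d\delta)^j. \tag{12}$$

To see this, round the unit normal to a $\delta$-net and the offset to a multiple of $\delta\theta R$. This leaves $K\delta^{-d}$ slabs, each meeting the ball in volume at most $K\delta(\theta R)^d$.

If $\lambda\le\varepsilon^2$, then by (4) there is a hyperplane within distance $K\varepsilon\rho_kw_j^{-1/2}$ of the $j$-th point for every $j\le k+1$. Take $\varepsilon$ small and $\theta^2=k/\log(1/\varepsilon)$.

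*Case 1: $\rho_k\le\theta R$.* Apply (12) to $k$ points with $\delta=K\varepsilon$. The probability is at most $K\theta^{dk}\varepsilon^{k-d}$.

*Case 2: $\rho_k>\theta R$.* Now $w_j^{-1/2}\le e^{1/(4\theta^2)}=\varepsilon^{-1/(4k)}$ for all $j\le k+1$. Apply (12) to $k+1$ points in the ball of radius $R$, with $\delta=K\varepsilon^{1-1/(4k)}$. The probability is at most $K\varepsilon^{k-d+3/4}$.

Together the two cases give

$$\mathbb P(\lambda\le\varepsilon^2\mid R)\le K\varepsilon^{k-d}\big(\log(1/\varepsilon)\big)^{-dk/2}.$$

This is integrable near zero against $\varepsilon^{-2p-1}d\varepsilon$, since $k-d\ge2p$ and $dk/2>1$. Thus $\mathbb E[\lambda^{-p}\mid R]\le K$.

**Part (c).** The constant $B_{k,d}$ is finite, by part (b) and Theorem 1(a) applied to a uniform density. By Lemma 8.2, every $H_i^-$ is in $L^p$. Since $H_1\le\sum_iH_i+\sum_{i\ge2}H_i^-$, the estimator can be in $L^p$ only if $H_1$ is. That requires $k\ge d+2p$ by part (a), and $\mathbb E\|X\|^{2p}<\infty$ by Lemma 8.2. ∎
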